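# Irreducibility implies cuspidality beyond regular weight

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a number field with absolute Galois group $\Gamma_F$, and fix $\iota:\overline{\mathbb Q}_\ell\simeq\mathbb C$. Let $\pi$ be an isobaric automorphic representation of $\mathrm{GL}_n(\mathbb A_F)$, and let $\rho:\Gamma_F\to\mathrm{GL}_n(\overline{\mathbb Q}_\ell)$ be continuous and semisimple. Write $\rho\leftrightarrow\pi$ if, for almost all $v$, $\rho$ is unramified at $v$ and the eigenvalues of $\iota\rho(\mathrm{Frob}_v)$ are the Satake parameters of $\pi_v$. One expects that an algebraic $\pi$ is cuspidal whenever $\rho$ is irreducible.

The *exponents* of $\pi$ at an archimedean place are the $n$ characters of $\mathbb C^\times$ in its Langlands parameter. We call $\pi$:

- *algebraic* if all exponents are $z^p\bar z^q$ with $p,q\in\mathbb Z$;
- *regular*, respectively *semi-regular*, if at each archimedean place the exponents have multiplicity one, respectively at most two;
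- *odd* if at each real place no character of $W_{\mathbb R}$ occurs twice in the parameter.

If $p+q$ is constant, the *shape* of $\pi$ at an archimedean place is the list of multiplicities of the exponents, ordered by $p$. By Lemma 2 below, $p+q$ is constant whenever $\rho$ is irreducible.

### Previous results

Ramakrishnan [R1, Theorem A] proved the expectation for $F=\mathbb Q$ and $n\le5$. He assumed that $\pi$ is odd if $n\ge3$, semi-regular if $n=4$, and regular if $n=5$. The paper [R2] treats $n\le4$ over totally real fields.

The expectation is immediate if every cuspidal constituent of $\pi$ has a Galois representation. By Harris–Lan–Taylor–Thorne [HLTT] and Scholze [Sc], it therefore holds for regular $\pi$ of any degree over totally real and CM fields. Work of Boxer, Pilloni–Stroh, Goldring–Koskivirta and Fakhruddin–Pilloni (see [FP]) also allows semi-regular constituents that are essentially self-dual with the correct sign.

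These constructions do not cover general semi-regular odd constituents of degree at least four. To my knowledge, the semi-regular odd case was not known in any degree $n>4$. The recent papers [BH], [HL] and [Sha] address the converse implication.

### New results

In Theorems 1–3, $\pi$ is isobaric and algebraic, $\rho\leftrightarrow\pi$, and **$\rho$ is irreducible**.

**Theorem 1.** *Let $F$ be totally real and $\pi$ semi-regular and odd. Suppose that $n\le7$ or that $n$ is prime. Then $\pi$ is cuspidal, except possibly when $n\equiv1\pmod4$ and $\pi$ has shape $(2,\dots,2,1,2,\dots,2)$ at every real place.*

This settles the semi-regular odd case completely for $n=6$ and for every prime $n\equiv3\pmod 4$. There is no self-duality hypothesis and no hypothesis on $\rho$ at $\ell$.

The next theorem has no regularity or parity hypothesis.

**Theorem 2.**

(a) *Let $F$ be any number field, and suppose that $n\le5$ or that $n$ is prime. If $n=2$, or if $\pi$ is not essentially self-dual, then $\pi$ is cuspidal.*

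(b) *If $F=\mathbb Q$ and $n\le5$, then $\pi$ is cuspidal, except possibly when its shape is $(3)$, $(4)$, $(5)$ or $(2,1,2)$.*

Part (b) contains Ramakrishnan's theorem, whose hypotheses exclude these four shapes.

In arbitrary degree, we can dispense with oddness for essentially self-dual $\pi$. We identify algebraic Hecke characters with their $\ell$-adic avatars and write $c_v$ for complex conjugation at $v$. The cyclotomic character has Hodge–Tate weight $1$.

**Theorem 3.** *Let $F$ be totally real and $n$ arbitrary. Let $\pi$ be semi-regular, with $\pi\simeq\pi^\vee\otimes\lambda$ and $\lambda(c_v)$ independent of $v$. Suppose that, at some real embedding, the largest of the integers $p$ occurs once, and that these integers are the generalized Hodge–Tate weights of $\rho$ at the corresponding $\ell$-adic embedding. Then $\pi$ is cuspidal.*

The last theorem shows that algebraicity is necessary, and identifies an obstruction to removing the exception in Theorem 1.

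**Theorem 4.** *Let $N\ge1$, and let $\eta$ be an isobaric representation of $\mathrm{GL}_{2N}(\mathbb A_{\mathbb Q})$ whose Satake classes $A_p$ meet $\mathrm{Sp}_{2N}(\mathbb C)$ for all $p$ outside a finite set $S$. Suppose that the numbers $\operatorname{tr}\Lambda^iA_p$, for $1\le i\le N$ and $p\notin S$, are algebraically independent over $\mathbb Q$. Then, for some $\iota:\overline{\mathbb Q}_2\simeq\mathbb C$, there is an irreducible $\rho$ with $\rho\leftrightarrow1\boxplus\eta$.*

We do not settle the exceptional shapes, or the general semi-regular case in composite degree $n\ge8$.

## 2. Results used

Call an automorphic representation *Galois* if some $\sigma$ corresponds to it under $\leftrightarrow$. Algebraic Hecke characters are Galois. All $L$-functions below omit a sufficiently large finite set of places.

**(I1) Purity** [Cl, Lemme 4.9]. An algebraic cuspidal $\eta$ has a *weight* $w$, with $p+q=w$ for all its exponents. The twist $\eta|\cdot|^{-w/2}$ is unitary. At a real place its parameter is a sum of copies of $1$, $\mathrm{sgn}$, and
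$$I_a=\operatorname{Ind}_{\mathbb C^\times}^{W_{\mathbb R}}(z/\bar z)^a,\qquad 0<a\in w/2+\mathbb Z.$$

**(I2) Rankin–Selberg theory** [JS], [Sh]. An isobaric representation is determined by almost all its Satake parameters. Suppose that all constituents of $\Pi$ and $\Pi'$ become unitary after one common twist, and let $m_\eta,m'_\eta$ be their multiplicities. Then
$$-\operatorname{ord}_{s=1}L(s,\Pi\times\Pi'^\vee)=\langle\Pi,\Pi'\rangle:=\sum_\eta m_\eta m'_\eta .$$

**(I3) Signs** [Sh], [AS], [HS]; see [Pa, §2]. Unitary twists of the symmetric and exterior square $L$-functions of a unitary cuspidal representation do not vanish at $s=1$, and have at most simple poles there.

If $\eta\simeq\eta^\vee\otimes\lambda$ is cuspidal, exactly one of $L(s,\eta,\mathrm{Sym}^2\otimes\lambda^{-1})$ and $L(s,\eta,\Lambda^2\otimes\lambda^{-1})$ has a pole at $1$. Put $\epsilon(\eta,\lambda)=+1$ or $-1$ accordingly. In odd degree, $\epsilon=+1$. In even degree, each archimedean parameter preserves a nondegenerate $\epsilon$-symmetric form with multiplier $\lambda_v$.

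**(I4) Regular forms** [HLTT], [Sc]. Regular algebraic cuspidal representations over totally real or CM fields are Galois.

**(I5) Semi-regular forms** [FP, Theorem 9.10], [BP, Theorem 6.11.2]. Let $F$ be totally real, and let $\eta\simeq\eta^\vee\otimes\lambda$ be cuspidal, algebraic and semi-regular. Suppose that $\lambda(c_v)=\epsilon(\eta,\lambda)$ for all real $v$. Then $\eta$ is Galois, and the generalized Hodge–Tate weights of its Galois representation are the integers $p$ in its exponents.

These references call such forms "weakly regular and odd", and rely on the endoscopic classification for unitary groups. Theorems 2(a) and 4 use neither (I4) nor (I5).

**(I6) Artin $L$-functions.** If $\alpha$ has finite image, then $-\operatorname{ord}_{s=1}L(s,\alpha)=\dim\alpha^{\Gamma_F}$. If $\psi$ is a unitary Hecke character of infinite order, then $L(s,\alpha\otimes\psi)$ is holomorphic and nonzero at $1$. Both facts follow from the theorems of Brauer and Hecke.

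We also use quadratic base change and automorphic induction [AC], the transfers $\mathrm{Ad}$ and $\mathrm{Sym}^3$ from $\mathrm{GL}_2$ [GJ], [KS], and the transfer $\Lambda^2$ from $\mathrm{GL}_4$ [Ki]. These respect archimedean parameters and take unitary cuspidal representations to isobaric sums of such. For cuspidal $\eta$ of degree two, $\mathrm{Ad}\,\eta$ is cuspidal if $\eta$ has no nontrivial self-twist. If $\mathrm{Ad}\,\eta$ has none either, then $\mathrm{Sym}^3\eta$ is cuspidal.

The following lemma adapts an idea of Patrikis [Pa].

**Lemma 1.** *Let $F$ be totally real and $\eta\simeq\eta^\vee\otimes\lambda$ algebraic and cuspidal. If $\lambda(c_v)=-\epsilon(\eta,\lambda)$, then every exponent of $\eta$ at $v$ has even multiplicity.*

*Proof.* In odd degree, $\epsilon=1$ and comparison of central characters gives $\lambda(c_v)=1$. So the degree is even.

Let $b$ be the form in (I3), and let $j\in W_{\mathbb R}\setminus\mathbb C^\times$ satisfy $j^2=-1$. Then $j^2$ acts by $(-1)^w$, and $\lambda(c_v)=(-1)^w\lambda_v(j)$. On each eigenspace of $\mathbb C^\times$, the form $b(x,jy)$ is nondegenerate. It is alternating, because
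$$b(y,jx)=\epsilon\, b(jx,y)=\epsilon\lambda_v(j)\,b(j^2x,jy)=-b(x,jy).\qquad\square$$

Over a totally real field, it follows that

$(\dagger)$ *every semi-regular, odd, algebraic cuspidal representation of degree at most three is Galois.*

Indeed, in degree three semi-regularity implies regularity, by (I1). In degree two, take $\lambda$ to be the central character. Then $\epsilon=-1$, and oddness gives $\lambda(c_v)=-1$, so (I5) applies.

## 3. Two lemmas on monodromy

In §§3–7, $\rho\leftrightarrow\pi=\pi_1\boxplus\dots\boxplus\pi_r$, with $\rho$ irreducible and $\pi$ algebraic. The cuspidal constituent $\pi_i$ has degree $n_i$ and central character $\omega_i$. Put $\omega=\prod\omega_i=\det\rho$.

Let $V$ be the space of $\rho$ and $G$ the Zariski closure of its image. Let $H$ be the derived group of $G^\circ$ and $T$ a maximal torus of $G$. Let $\Omega$ be the multiset of weights of $T$ on $V$, and let $\delta\in X^*(T)_{\mathbb Q}$ be their average.

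**Lemma 2.**

(a) *The characters $\omega_i^n\omega^{-n_i}$ have finite order. In particular, all $\pi_i$ have the same weight.*

(b) *There is a partition $\Omega=\bigsqcup\Omega_i$ with $|\Omega_i|=n_i$ and $\sum_{\mu\in\Omega_i}(\mu-\delta)=0$.*

*Proof.* Let $\widetilde G$ be the Zariski closure of the image of $(\rho,\omega_1,\dots,\omega_r)$, and let $\widetilde T$ be a maximal torus over $T$. Consider the following condition on $(g,t_1,\dots,t_r)$: the eigenvalues of $g$ can be divided into groups of sizes $n_i$ with products $t_i$. This condition is Zariski closed, since $\mathbb G_m^n\to\mathbb G_m^n/S_n$ is finite. It holds at almost all Frobenius elements, hence on $\widetilde G$.

Since $\widetilde T$ is irreducible, a single partition works on all of it. Thus $\omega_i=\sum_{\mu\in\Omega_i}\mu$ in $X^*(\widetilde T)$.

The normalizer of $\widetilde T$ in $\widetilde G$ acts on $X^*(\widetilde T)_{\mathbb Q}$ through a finite group. Let $P$ be the averaging operator. It kills the roots and fixes the characters of $\widetilde G$. By Clifford's theorem, the weights of $V$ form one orbit modulo the root lattice. Hence $P\mu=\delta$ for every $\mu\in\Omega$, and $\omega_i=P\omega_i=n_i\delta$. This proves (b).

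It also shows that $\omega_i^n\omega^{-n_i}$ is trivial on $\widetilde T$, hence on $\widetilde G^\circ$. This proves (a). $\square$

By (a) and (I2),
$$r\ge2\quad\Longrightarrow\quad-\operatorname{ord}_{s=1}L(s,\rho\otimes\rho^\vee)\ge2.\tag{1}$$
In particular, (I6) shows that $\rho$ has infinite projective image when $r\ge2$.

The next lemma concerns what Böckle and Hui [BH] call weak direct summands.

**Lemma 3.** *Suppose that $\sigma$ corresponds to the sum of some of the $\pi_i$. Then $\sigma$ factors through an algebraic representation $W$ of $G$. For each $g\in G$, its eigenvalues on $W$ form a submultiset of its eigenvalues on $V$. The same holds for the weights of $T$.*

*Proof.* Divisibility of characteristic polynomials is a closed condition, so it holds on the Zariski closure $G'$ of the image of $\rho\oplus\sigma$. The kernel of $G'\to G$ therefore consists of unipotent elements. It is normal in the reductive group $G'$, so it is trivial. For the last assertion, take a generic element of $T$. $\square$

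## 4. Prime degree

**Proposition 4.** *Let $n$ be prime and $r\ge2$. Then $n$ is odd. After twisting by an algebraic Hecke character, $G$ is $\mathrm{SO}_n$, or $G_2$ with $n=7$, or $\mathrm{PGL}_2$ in its irreducible representation of dimension $n$. In particular, $\pi$ is essentially self-dual.*

*Proof.* By Clifford's theorem, $V|_{G^\circ}$ is irreducible, or a multiple of one character, or a sum of $n$ distinct characters. The second case contradicts (1).

In the third case, $G$ permutes the weights transitively, so some element $x$ acts on them as an $n$-cycle. For $\mu\in\Omega$, the nonzero vector $\mu-\delta$ is killed by $1+x+\dots+x^{n-1}$. By Lemma 2(b), it is also killed by $\sum_{j\in J}x^j$ for a nonempty proper subset $J\subset\{0,\dots,n-1\}$. These polynomials are coprime over $\mathbb Q$, a contradiction.

Thus $H$ acts irreducibly. By Gabber's theorem [Ka, Theorem 1.6], $H$ is $\mathrm{SL}_n$, or $n$ is odd and $H$ is one of the listed groups. Lemma 2(b) excludes $\mathrm{SL}_n$.

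Each listed group is adjoint and has no outer automorphisms, so its normalizer in $\mathrm{GL}_n$ is $\mathbb G_m\times H$. Hence $\rho=\chi\otimes\rho_0$, where $\rho_0$ has dense image in $H$ and $\chi^n=\omega$. By Lemma 2(a), $\omega_1\chi^{-n_1}$ has finite order. Since $\gcd(n_1,n)=1$, the character $\chi$ is a product of powers of $\omega_1$ and $\omega$ and a character of finite order. So it is an algebraic Hecke character. $\square$

For the rest of this section, assume that $F$ is totally real, $n$ is prime and $r\ge2$. Make the twist in Proposition 4, so that $\pi$ is self-dual of weight zero.

Call a constituent $\eta$ *accessible* if it is regular, or if it is semi-regular and self-dual with $\epsilon(\eta,1)=1$. Accessible constituents are Galois, by (I4) and (I5).

**Proposition 5.** *The accessible constituents have total degree at most one.*

*Proof.* Let $\Pi$ be their sum, of degree $m$, and suppose that $m>1$. Let $\sigma\leftrightarrow\Pi$, and let $W$ be as in Lemma 3.

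Every irreducible representation of the adjoint group $G$ has a zero weight, and the zero weight occurs once in $V$. So $W$ is irreducible. It follows that $\Pi$ is cuspidal and $m<n$. For $\mathrm{SO}_n$ and $G_2$, the nonzero weights of $V$ form one Weyl orbit, which rules out $1<m<n$.

Therefore $G=\mathrm{PGL}_2$. Write $R_k=\mathrm{Sym}^{2k}\otimes\det^{-k}$. We have
$$\rho=R_N\circ\tau,\qquad \sigma=R_M\circ\tau,\qquad 1\le M<N,$$
where $\tau:\Gamma_F\to\mathrm{PGL}_2(\overline{\mathbb Q}_\ell)$ has dense image. At each embedding, the generalized Hodge–Tate weights of $\sigma$ have the form $jh$ with $|j|\le M$. If $\Pi$ were not regular, (I5) would force some $h$ to be zero, contradicting semi-regularity. Thus $\Pi$ is regular, and it is self-dual because $\sigma$ is.

We contradict (1) by using potential automorphy at another prime. Compare [HL] for this change of prime.

*Step 1: monodromy at other primes.* Let $\sigma'$ be an $\ell'$-adic member of the compatible system of $\Pi$. It is de Rham with the expected distinct Hodge–Tate weights, and crystalline for large $\ell'$. It is also orthogonal, by the sign theorem of Bellaïche and Chenevier. For these facts see [BLGGT, Theorem 2.1.1].

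By Serre [Se], the component group and formal character of the monodromy group do not depend on the prime. So the monodromy group of $\sigma'$ is connected of rank one, and its weights have multiplicity one. It is not a torus, since $\Pi$ would then be a sum of algebraic Hecke characters. Hence it is a quotient of $\mathrm{SL}_2$.

In an orthogonal representation of $\mathrm{SL}_2$, even-dimensional irreducibles have even multiplicity, so none occurs here. At most one odd-dimensional irreducible occurs, since each has a zero weight. Thus $\sigma'=R_M\circ\tau'$, where $\tau'$ has dense image in $\mathrm{PGL}_2$.

*Step 2: residual image.* By [BLGGT, Proposition 5.3.2], the reduction of $\sigma'$ is irreducible for a density-one set of primes $\ell'$. For such $\ell'$, Dickson's classification shows that the residual image of $\tau'$ is $A_4$, $S_4$ or $A_5$, or contains a conjugate of $\mathrm{PSL}_2(\mathbb F_{\ell'})$.

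Let $t_v$ be the ratio of the eigenvalues of $\tau(\mathrm{Frob}_v)$. The $t_v$ lie in a fixed finite extension of $\mathbb Q_\ell$, which contains finitely many roots of unity. Since $\tau$ has dense image, the set $Z$ of places where $t_v$ is a root of unity has density zero.

Fix an unramified $v\notin Z$. Then $t_v^{60}-1$ is a nonzero algebraic number, so it is a unit at all large primes. This excludes $A_4$, $S_4$ and $A_5$ for large $\ell'$.

*Step 3: potential automorphy.* Take $\ell'$ sufficiently large in the density-one set, and let $1\le k\le2N$. The representation $R_k\circ\tau'$ is orthogonal. It occurs in a tensor power of $\sigma'$, so it is crystalline. Its Hodge–Tate weights are distinct and in the Fontaine–Laffaille range. Its reduction is irreducible over $F(\zeta_{\ell'})$, because $\mathrm{PSL}_2(\mathbb F_{\ell'})$ is perfect.

By [BLGGT, Theorem C and Lemma 1.4.3], these conditions imply that $R_k\circ\tau'$ becomes cuspidal automorphic over a finite Galois totally real extension. It remains irreducible over every finite extension. Solvable descent and Brauer induction, as in [HST], therefore express $L(s,R_k\circ\tau')$ as a product of integer powers of unitary cuspidal $L$-functions of degree $2k+1$. So it is holomorphic and nonzero at $1$.

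Put $\rho'=R_N\circ\tau'$. Since $R_N\otimes R_N^\vee=\bigoplus_{k=0}^{2N}R_k$, the function $L(s,\rho'\otimes\rho'^\vee)$ has a simple pole at $1$.

*Step 4: comparison.* Define $t'_v$ using $\tau'$, and regard $t_v$ and $t'_v$ as complex numbers. The multisets $\{t_v^j\}_{|j|\le M}$ and $\{t_v'^j\}_{|j|\le M}$ coincide. For $v\notin Z$ they generate an infinite cyclic group, so $t'_v=t_v^{\pm1}$. For $v\in Z$, both numbers are roots of unity. As $Z$ has density zero,
$$\log L(s,\rho\otimes\rho^\vee)-\log L(s,\rho'\otimes\rho'^\vee)=o\Big(\log\frac1{s-1}\Big)\qquad(s\to1^+).$$
So $L(s,\rho\otimes\rho^\vee)$ has a simple pole, contradicting (1). $\square$

**Proof of Theorem 1 for prime $n$.** Suppose that $r\ge2$, and twist as above. If a constituent $\eta$ is not self-dual, then $\eta^\vee$ is another constituent with the same exponents. Semi-regularity then forces $\eta$ to be regular.

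Thus every inaccessible constituent is self-dual with $\epsilon=-1$. By Lemma 1, its exponents have even multiplicity at every real place. Since $n$ is odd, Proposition 5 shows that the accessible part is a single character. So at every real place the trivial exponent occurs once, and every other exponent occurs twice. The nontrivial exponents come in conjugate pairs, so $n\equiv1\pmod4$. $\square$

**Proof of Theorem 2 for prime $n$.** Part (a), and part (b) for $n=2$, follow from Proposition 4.

Let $F=\mathbb Q$, $n\in\{3,5\}$ and $r\ge2$, and suppose that the shape is not $(n)$. After the twist, some constituent $\eta$ has a nontrivial exponent. If $\eta$ has degree two or three, it is regular, contradicting Proposition 5.

So $n=5$ and $\eta$ has degree four. It is semi-regular by (I1), and self-dual because it is the only constituent of its degree. Proposition 5 gives $\epsilon(\eta,1)=-1$. By Lemma 1, $\pi$ has shape $(2,1,2)$. $\square$

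## 5. Degree four

By Chebotarev's theorem, identities between Frobenius traces give identities in the representation ring of $\Gamma_F$.

**Proposition 6.** *Let $F$ be any number field, $n=4$ and $r\ge2$. Then $\pi$ is essentially self-dual. It has two constituents, both of degree two, and neither is Galois.*

*Proof.* We exclude a constituent of degree one as in [R1]. After twisting, we may suppose that it is trivial. Then
$$1-\rho+\Lambda^2\rho-\Lambda^3\rho+\Lambda^4\rho=0.$$
This is impossible, because $\rho$ and $\Lambda^3\rho=\omega\rho^\vee$ are irreducible of dimension four.

So $n_1=n_2=2$. Let $a_i$ be the trace of the Satake class of $\pi_i$. The traces of $\rho$, $\Lambda^2\rho$ and $\Lambda^3\rho$ are
$$a_1+a_2,\qquad \omega_1+\omega_2+a_1a_2,\qquad \omega_2a_1+\omega_1a_2.$$
Eliminating $a_1$ and $a_2$ gives
$$(\omega_1-\omega_2)^2(\Lambda^2\rho-\omega_1-\omega_2)=(\omega_1\rho-\omega\rho^\vee)(\omega\rho^\vee-\omega_2\rho).$$

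Let $d$ be the additive function on the representation ring that counts one-dimensional constituents. It is invariant under duality and under twisting by characters. Applying it gives
$$0=2d(\rho\otimes\rho^\vee)-2d(\rho\otimes\rho).$$
Hence $d(\rho\otimes\rho)>0$, so $\rho\simeq\rho^\vee\otimes\lambda$ for a character $\lambda$. Since $\lambda^4=\omega^2$, Lemma 2(a) shows that $\lambda/\omega_1$ has finite order. Thus $\lambda$ is a Hecke character and $\pi\simeq\pi^\vee\otimes\lambda$.

Finally, suppose that $\sigma\leftrightarrow\pi_1$. The formula for the trace of $\Lambda^2\rho$ gives
$$\Lambda^2\rho\oplus\mathrm{Sym}^2\sigma\simeq\omega_2\oplus(\sigma\otimes\rho).$$
So $\sigma\otimes\rho$ and $\mathrm{Sym}^2\sigma$ share a constituent. Hence $\rho$ occurs in
$$\sigma^\vee\otimes\mathrm{Sym}^2\sigma=\sigma\oplus\omega_1^{-1}\mathrm{Sym}^3\sigma,$$
and therefore $\rho\simeq\omega_1^{-1}\mathrm{Sym}^3\sigma$.

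Since $\rho$ is irreducible, $\sigma$ has no nontrivial self-twist, so $\mathrm{Ad}\,\pi_1$ is cuspidal. But $\mathrm{Ad}\,\sigma\otimes\mathrm{Ad}\,\sigma\simeq1\oplus(\rho\otimes\sigma^\vee)$. Taking orders of poles gives $1=1+\langle\pi,\pi_1\rangle$, a contradiction. $\square$

This proves Theorem 2(a) for $n=4$, and, together with $(\dagger)$, Theorem 1 for $n=4$.

If $F=\mathbb Q$, Proposition 6 and (I5) give $\omega_1(c_\infty)=\omega_2(c_\infty)=1$. By Lemma 1, each $\pi_i$ has two equal exponents. The weights agree by Lemma 2, so the shape is $(4)$. This completes the proof of Theorem 2.

## 6. Degree six

We now finish the proof of Theorem 1. Let $F$ be totally real and $\pi$ semi-regular and odd, with $n=6$. Suppose that $r\ge2$.

Not every constituent is Galois, since $\rho$ is irreducible. By $(\dagger)$,
$$\pi=\eta\boxplus\pi',\qquad \sigma\leftrightarrow\pi',$$
where $m=\dim\sigma\in\{1,2\}$ and $\eta$ is cuspidal and **not Galois**. Let $W$ be as in Lemma 3.

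### 6.1. A tensor product is impossible

**Lemma 7.** *It is impossible that $m=2$ and $\rho\simeq\sigma\otimes B$, with $B$ valued in $\mathrm{SO}_3$.*

*Proof.* Suppose otherwise. Then $\sigma$ is irreducible, so $\pi'$ is cuspidal. Its central character $\lambda$ satisfies $\lambda(c_v)=-1$ for all real $v$.

Let $\{x,y\}$ and $\{t,1,t^{-1}\}$ be the Frobenius eigenvalues of $\sigma$ and $B$. The Satake parameters of $\eta$ are $\{xt^{\pm1},yt^{\pm1}\}$, so $\eta\simeq\eta^\vee\otimes\lambda$. Since $\eta$ is not Galois, (I5) gives $\epsilon(\eta,\lambda)=+1$.

Put $Y=\mathrm{Ad}\,\pi'$ and $\Xi=\Lambda^2\eta\otimes\lambda^{-1}$, and let $D=\{t^2,1,t^{-2}\}$. The unramified parameters of $\Xi$ and of $\mathrm{Sym}^2\eta\otimes\lambda^{-1}$ are $Y\oplus D$ and $(Y\otimes D)\oplus1$. Hence
$$L(s,Y\times\Xi)\,\zeta_F(s)=L(s,Y\times Y)\,L(s,\eta,\mathrm{Sym}^2\otimes\lambda^{-1}).$$
Taking orders of poles gives
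$$\langle Y,\Xi\rangle=\langle Y,Y\rangle.\tag{2}$$

Fix a real place $v$. By Lemma 1 and semi-regularity, the unitary parameter of $\eta_v$ is $I_a\oplus I_a$ for some $a>0$. By oddness and semi-regularity, that of $\pi'_v$ is either $I_b$ with $b\ne a$, or $1\oplus\mathrm{sgn}$. Therefore
$$\Xi_v=I_{2a}\oplus\mathrm{sgn}\oplus1^{\oplus3},\qquad Y_v=I_{2b}\oplus\mathrm{sgn}\ \text{ or }\ 1\oplus\mathrm{sgn}^{\oplus2}.\tag{3}$$

By (3), a constituent of $Y$ that occurs twice in $\Xi$ must have degree one. By (I3), no character occurs twice in $\Xi$. So each constituent of $Y$ occurs at most once in $\Xi$, and (2) forces $Y$ to be an isobaric summand of $\Xi$. This contradicts (3). $\square$

### 6.2. The case where $H$ acts nontrivially on $W$

Here $m=2$, $\sigma(H)=\mathrm{SL}(W)$, and $\pi'$ is cuspidal. There is a simple factor $H_1$ of $H$, normal in $G$, that maps isomorphically onto $\mathrm{SL}(W)$.

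By Clifford's theorem, $V|_{H_1}$ is a multiple of some $\mathrm{Sym}^uW$. The element $-1\in H_1$ has eigenvalue $-1$ on $V$ by Lemma 3, so $u$ is odd. As $u+1$ divides $6$, we have $u\in\{1,5\}$. Write
$$V=\mathrm{Sym}^uW\otimes B,\qquad B=\operatorname{Hom}_{H_1}(\mathrm{Sym}^uW,V).$$
The representation $B$ of $G$ is irreducible. On a coset $gH_1$ it is constant, while $\sigma$ runs through all matrices of a given determinant. We apply Lemma 3 to a generic element of each coset.

If $u=1$, we find that $1$ is an eigenvalue of every $B(g)$. Thus $1-B+\Lambda^2B-\det B=0$. This forces $\det B=1$ and $B\simeq B^\vee$, so $B$ takes values in $\mathrm{SO}_3$. This contradicts Lemma 7.

If $u=5$, we find that $B=(\det\sigma)^{-2}$. Then
$$\mathrm{Sym}^3\sigma\otimes(\mathrm{Sym}^3\sigma)^\vee\simeq(\sigma\otimes\sigma^\vee)\oplus(\rho\otimes\sigma^\vee).$$
Neither $\sigma$ nor $\mathrm{Ad}\,\sigma$ has a nontrivial self-twist, so $\mathrm{Sym}^3\pi'$ is cuspidal. Taking orders of poles gives $1=1+\langle\pi,\pi'\rangle$, a contradiction.

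### 6.3. The case where $H$ acts trivially on $W$

The irreducible constituents of $V|_H$ are conjugate under $G$, and their common dimension divides $6$. By Lemma 3, each has a zero weight.

The connected semisimple irreducible linear groups in dimensions $2$, $3$ and $6$ are:

- in dimension $2$, $\mathrm{SL}_2$;
- in dimension $3$, $\mathrm{SL}_3$ and $\mathrm{SO}_3$;
- in dimension $6$, $\mathrm{SL}_6$, $\mathrm{Sp}_6$, $\mathrm{SO}_6$, $\mathrm{Sym}^5\mathrm{SL}_2$, $\mathrm{Sym}^2\mathrm{SL}_3$, $\mathrm{SL}_2\otimes\mathrm{SL}_3$ and $\mathrm{SL}_2\otimes\mathrm{SO}_3$.

All except $\mathrm{SO}_3$ contain a nontrivial scalar, and so have no zero weight. This leaves three cases. Below, $*$ denotes conjugation in a quadratic extension $K/F$, and $\mathrm{AI}$ denotes automorphic induction.

**(i) $H=1$.** Then $G^\circ=T$, and $G$ permutes the distinct weights of $V$ transitively. So all of them occur in $W$. By (1) there are at least two, so there are exactly two and $m=2$.

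Their stabilizer defines a quadratic extension $K/F$, and
$$\sigma=\operatorname{Ind}_K^F\chi,\qquad \rho=\operatorname{Ind}_K^F(\chi\otimes\alpha).$$
Here $\alpha$ is irreducible with finite image, and $\chi/\chi^*$ has infinite order.

The representation $\pi'$ is invariant under twisting by the quadratic character of $K/F$, so it is induced from an algebraic Hecke character of $K$. By Chebotarev, this character is $\chi$ or $\chi^*$. In particular, $\chi/\chi^*$ is a unitary Hecke character. By (I6),
$$L(s,\rho\otimes\rho^\vee)=L_K(s,\alpha\otimes\alpha^\vee)\,L_K(s,\alpha\otimes\alpha^{*\vee}\otimes\chi/\chi^*)$$
has a simple pole at $1$. This contradicts (1).

**(ii) $H=\mathrm{SO}_3$, acting on two copies of its standard representation.** Then $V=A\otimes B$, where $B:G\to\mathrm{SO}_3$ is the adjoint action on $\operatorname{Lie}H$, and $A$ is an irreducible two-dimensional representation of $G/H$.

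Applying Lemma 3 to a generic element of $gH$ shows that the eigenvalues of $\sigma(g)$ form a submultiset of those of $A(g)$. If $m=1$, then $\sigma^2-\sigma A+\det A=0$, contradicting the irreducibility of $A$. If $m=2$, then $\sigma\simeq A$, contradicting Lemma 7.

**(iii) $H=\mathrm{SO}_3\times\mathrm{SO}_3$.** Then $\rho=\operatorname{Ind}_K^F(\chi\otimes B)$ for a quadratic extension $K/F$, where $\chi$ is a character and $(B,B^*)$ has dense image in $\mathrm{SO}_3\times\mathrm{SO}_3$.

The representation $\pi$ is invariant under twisting by the quadratic character of $K/F$. Hence so are $\eta$ and $\pi'$. It follows that $\eta$ has degree four, that $\eta=\mathrm{AI}(\theta)$ for an algebraic cuspidal $\theta$ on $\mathrm{GL}_2(\mathbb A_K)$, and that $\pi'$ is induced from an algebraic Hecke character.

Lemma 3, applied to generic elements of cosets of $H$, gives $\sigma|_{\Gamma_K}=\chi\oplus\chi^*$. So $\chi$ is an algebraic Hecke character and $\pi'=\mathrm{AI}(\chi)$.

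Let $\{1,t^{\pm1}\}$ and $\{1,t'^{\pm1}\}$ be the eigenvalues of $B$ and $B^*$. At almost every Frobenius element of $\Gamma_K$, the central character $\omega_\theta$ is a product of two of the four numbers $\chi t^{\pm1},\chi^*t'^{\pm1}$. This closed condition holds on the Zariski closure of the image of $(B,B^*,\chi,\chi^*,\omega_\theta)$.

Taking commutators shows that this closure contains $\mathrm{SO}_3\times\mathrm{SO}_3\times\{1\}$. We may therefore vary $t$ and $t'$ freely while keeping the three characters fixed. Thus $\omega_\theta(\gamma)\in\{\chi(\gamma)^2,\chi^*(\gamma)^2\}$ for all $\gamma\in\Gamma_K$. A group is not the union of two proper subgroups. After replacing $\theta$ by $\theta^*$ if necessary, we get $\omega_\theta=\chi^2$.

Now $\theta_0=\theta\otimes\chi^{-1}$ is algebraic with trivial central character, and
$$\pi=\mathrm{AI}\big(\chi\otimes(1\boxplus\theta_0)\big).$$
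At each archimedean place of $K$, the exponents of $\theta_0$ are $(z/\bar z)^{\pm a}$ with $a\in\mathbb Z_{\ge0}$. Semi-regularity of $\pi$ forces $a\ne0$, so $\theta$ is regular.

At a real place of $K$, the parameter of $\theta_0$ would be $I_a$, whose determinant is $\mathrm{sgn}\ne1$. So $K$ has no real place, and is a CM field. By (I4), $\theta$ is Galois. Hence $\eta$ is Galois, a contradiction.

This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 3

Let $v$ be the given real place and $p_0$ the largest integer $p$ there. Let $\eta$ be the unique constituent in which $p_0$ occurs.

By Lemma 2, all constituents have the same weight, so $\eta^\vee\otimes\lambda$ is a constituent with the same exponents as $\eta$. Thus $\eta\simeq\eta^\vee\otimes\lambda$. Since $p_0$ occurs once, Lemma 1 gives $\epsilon(\eta,\lambda)=\lambda(c_v)$. By hypothesis, this equality then holds at every real place.

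By (I5), there is $\sigma\leftrightarrow\eta$ having $p_0$ as a generalized Hodge–Tate weight at the given embedding. Let $W$ be as in Lemma 3.

The Sen operator is compatible with tensor constructions, so at this embedding it lies in $\operatorname{Lie}G\otimes\mathbb C_\ell$. Conjugate its semisimple part into $\operatorname{Lie}T\otimes\mathbb C_\ell$. Its eigenvalues on the faithful representation $V$ are integers, so it comes from a cocharacter $h$ of $T$. Pairing $h$ with the weights of $V$ and $W$ gives the generalized Hodge–Tate weights of $\rho$ and $\sigma$.

There is a unique weight $\mu$ of $V$ with $\langle\mu,h\rangle\ge p_0$, and it has multiplicity one. By Lemma 3, it is also a weight of $W$. Choose positive roots so that $h$ is dominant. For each positive root $\alpha$, the character $\mu+\alpha$ is a weight of neither $V$ nor $W$. So the irreducible $G^\circ$-module $V_\mu$ of highest weight $\mu$ occurs in $W$, and occurs exactly once in $V$.

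By Clifford's theorem, $V|_{G^\circ}$ is the multiplicity-free sum of the $G$-conjugates of $V_\mu$. All of these occur in $W$. Hence $\dim W\ge n$, and $\pi=\eta$. $\square$

## 8. Proof and consequences of Theorem 4

Put $n=2N+1$. We construct an irreducible $\rho:\Gamma_{\mathbb Q}\to\mathrm{SO}_n(\mathbb Q_2)$, unramified at all odd primes, for which the numbers
$$\operatorname{tr}\Lambda^i\rho(\mathrm{Frob}_p)\qquad(1\le i\le N,\ p\text{ odd})\tag{4}$$
are algebraically independent over $\mathbb Q$.

This suffices. For odd $p\notin S$, send these numbers to the corresponding traces for $1\boxplus\eta$, which are also algebraically independent. This isomorphism of countable fields extends to an isomorphism $\overline{\mathbb Q}_2\simeq\mathbb C$. On both sides, the first $N$ traces determine the characteristic polynomial by the same formula.

**A family of representations.** By Markshaitis [Ma], the Galois group of the maximal pro-$2$ extension of $\mathbb Q$ unramified outside $\{2,\infty\}$ is a free pro-$2$ product
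$$\langle\gamma\rangle*\langle c\rangle\simeq\mathbb Z_2*\mathbb Z/2.$$
In its abelianization $\mathbb Z_2^\times$, write $\mathrm{Frob}_p=\gamma^{s_p}c^{e_p}$. By unique factorization, the $s_p\in\mathbb Z_2$ are linearly independent over $\mathbb Q$.

Define $\mathrm{SO}_n$ by the symmetric matrix with ones on the antidiagonal. Let $X$ be the generic element of its Lie algebra, and let $\mathcal R$ be the power series ring over $\mathbb Z_2$ in the independent entries of $X$. Set
$$\gamma\mapsto(1+2X)(1-2X)^{-1},\qquad c\mapsto\operatorname{diag}(-1_N,\,1,\,-1_N).$$
Both matrices lie in the pro-$2$ group $1+2M_n(\mathcal R)$. So they define a continuous representation $\rho_X$, which is orthogonal of determinant one.

**Independence.** Restrict to diagonal $X$, with coordinates $x_1,\dots,x_N$. The representation becomes abelian, and $\mathrm{Frob}_p$ has eigenvalues
$$1,\quad(-1)^{e_p}u_j^{\pm s_p},\qquad\text{where } u_j=\frac{1+2x_j}{1-2x_j}.$$
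Distinct monomials in the $u_j^{s_p}$ are exponentials of distinct linear forms in the $\log u_j$, so they are linearly independent. Thus the $u_j^{s_p}$ are algebraically independent. For each $p$, these $N$ series are algebraic over the field generated by the $N$ traces at $p$. Hence the traces (4) for $\rho_X$ are algebraically independent in $\mathcal R$.

**Specialization.** Let $e$ be the middle basis vector. The series
$$\Delta=\det\big(e,\rho_X(\gamma)e,\dots,\rho_X(\gamma)^{n-1}e\big)$$
is nonzero. Indeed, the Cayley map is dominant, and a cyclic permutation of an orthonormal basis containing $e$ lies in $\mathrm{SO}_n(\overline{\mathbb Q}_2)$.

A nonzero element of $\mathcal R$ vanishes on a closed, nowhere dense subset of $(2\mathbb Z_2)^{\dim\mathrm{SO}_n}$. By Baire's theorem, there is a point at which neither $\Delta$ nor any nonzero integral polynomial in the traces vanishes. Let $\rho$ be the specialization at this point.

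**Irreducibility.** Let $U$ be an invariant subspace over $\overline{\mathbb Q}_2$. Since $U$ is stable under $c$, either $e\in U$ or $e\in U^\perp$. Both subspaces are invariant, and $e$ is a cyclic vector for $\gamma$. So $U$ is zero or the whole space. $\square$

**Consequences.** First take
$$\eta=\boxplus_{j=1}^N\big(|\cdot|^{it_j}\boxplus|\cdot|^{-it_j}\big).$$
The functions $p^{it_j}$ of $t\in\mathbb R^N$ are algebraically independent, so the hypothesis of Theorem 4 holds for almost all $t$. Thus, in every odd degree $n\ge3$, an irreducible Galois representation can correspond, through a suitable $\iota$, to a regular sum of unitary Hecke characters. Algebraicity cannot be dropped from Theorem 1.

Second, let $\eta$ be algebraic, cuspidal, semi-regular and self-dual, with $\epsilon(\eta,1)=-1$. The simplest example is a Maass form of eigenvalue $1/4$ with trivial central character, for which $1\boxplus\eta$ has shape $(3)$. If $\eta$ is odd, then $1\boxplus\eta$ has the exceptional shape of Theorem 1. Removing these exceptions for all $\iota$ would prove that the Hecke eigenvalues of every such $\eta$ are algebraically dependent. They are conjectured to be algebraic numbers, but as far as I know even their dependence is open.
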